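\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}
\title{Unknotting crossings of fibered knots and pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Buck, Gibbons and Staron that, apart from 2-bridge knots, $P(3,-3,2)$ and its mirror image are the only three-strand pretzel knots with unknotting number one. The main step is to show that an unknotting crossing change on a hyperbolic fibered knot of genus $g\geq 2$ is determined by its sign and by two prongs of the monodromy. In particular, such a knot has at most $2(4g-2)^2$ unknotting crossing changes.
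\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which knots can be untied by changing a single crossing? The question is open even for some very simple families. A \emph{crossing circle} for a knot $K\subset S^3$ is the boundary of a disc that meets $K$ in two points of opposite sign. A \emph{crossing change} is $\pm1$ surgery on a crossing circle, and we call the surgery coefficient its \emph{sign}. It is \emph{unknotting} if it turns $K$ into the trivial knot. Two crossing changes are \emph{equivalent} if they have the same sign and their circles are isotopic in the complement of $K$.

The knots of unknotting number one have been determined among 2-bridge knots by Kanenobu and Murakami \cite{KM}, and among genus one knots by Scharlemann and Thompson \cite{ST} and Kobayashi \cite{Ko1}. Motegi \cite{Mo} ruled out Montesinos knots with at least four rational tangles, Gordon and Luecke \cite{GL} treated the large algebraic knots, and McCoy \cite{Mc} treated alternating knots. The algebraic knots that remain are non-alternating Montesinos knots with three tangles. Torisu \cite{To} conjectured that such a knot has unknotting number one only if its double branched cover is half-integer surgery on a torus knot or on a cable of a torus knot. Issa and McCoy \cite{IM} proved this conclusion when the central weight of the associated plumbing lies outside a small range.

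The basic examples are the pretzel knots $P(p,q,r)$. Those with $p,q,r$ odd have genus one. Buck, Gibbons and Staron \cite{BGS} studied the others, using Donaldson's theorem and Heegaard Floer correction terms. They reduced the problem to four subfamilies, settled two of these, and conjectured the general answer. To our knowledge their conjecture has remained open. We prove it here.

\begin{named}{Theorem \ref{thm:pretzel}}
A pretzel knot $P(p,q,r)$ with $\abs p,\abs q,\abs r\geq 2$ has unknotting number one if and only if $\{p,q,r\}$ is $\{3,-3,2\}$ or $\{3,-3,-2\}$.
\end{named}

This follows from two more general results. For a knot $K$ of genus $g$, let $d(K)$ be the dimension over $\ZZ/2\ZZ$ of the knot Floer homology group $\HFK(K,g-1)$. Let $Y_K$ be the double branched cover of $K$.

\begin{named}{Theorem \ref{thm:count}}
Let $K$ be a hyperbolic fibered knot of genus $g\geq 2$. Up to equivalence, $K$ has at most $(4g-2)^2$ unknotting crossing changes of each sign. If $d(K)\leq 2$, it has at most one of each sign.
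\end{named}

\begin{named}{Theorem \ref{thm:montesinos}}
Let $K$ be a Montesinos knot with three rational tangles, one of which has even denominator. Suppose that $K$ is hyperbolic and fibered of genus at least two, and that $d(K)\leq 2$. If $K$ has unknotting number one, then $Y_K$ is half-integer surgery on a torus knot or on a cable of a torus knot.
\end{named}

Our plan is borrowed from the work of Balm and Kalfagianni on cosmetic crossings \cite{BK}. They use a theorem of Gabai \cite{Ga1} to realize the crossing change by twisting along an arc on a minimal genus Seifert surface, and then draw obstructions from that surface and from $Y_K$. We begin with the same arc. In place of the Seifert matrix we use the action of the monodromy on the circle at infinity, and in place of the homology of $Y_K$ we use its symmetries. The arc turns out to be unique, so it is invariant under every strong inversion, and this forces a Seifert fiber of $Y_K$ to become an unknot after surgery.

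Several other ingredients have precedents. Coward and Lackenby \cite{CL} counted the unknotting crossing changes of the genus one fibered knots by studying arcs modulo the monodromy, and they conjectured finiteness for all knots. Crossing changes on fibered links were analyzed in \cite{Ko2, BIRS}. Controlling the monodromy through $d(K)$ is an idea of \cite{BHS, Ni2, GS}. The use of unknotted Seifert fibers is due to Miyazaki and Motegi \cite{MM}. We do not prove Torisu's conjecture in general; see Section \ref{sec:remain}.

\section{Crossing changes and arcs on fiber surfaces}\label{sec:arcs}

In this section we show that an unknotting crossing change on a fibered knot comes from an arc that the monodromy moves in a very restricted way (Proposition \ref{prop:arc}).

Let $K$ be a fibered knot of genus $g$, with fiber $S$, monodromy $\phi$ and exterior
$$M=S\times[0,1]\,/\,(y,1)\sim(\phi(y),0).$$
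Curves and properly embedded arcs in $S$ are taken up to isotopy, and the endpoints of an arc may slide along $\partial S$. We write $i(\cdot,\cdot)$ for geometric intersection number and $T_L$ for the right-handed Dehn twist about a curve $L$. An arc $\alpha\subset S$ determines a crossing circle, which bounds a disc meeting $S$ in $\alpha$. Pushing $\alpha$ once around the fibration shows that $\alpha$ and $\phi(\alpha)$ determine isotopic crossing circles.

The consequence of Gabai's work that we need is due to Scharlemann and Thompson \cite[Proposition 3.1]{ST}; see also \cite{Ko1} and \cite[Theorem 2.1]{CL}.

\begin{theorem}\label{thm:ST}
Given an unknotting crossing change on a non-trivial knot, there is a minimal genus Seifert surface which is the plumbing of a Hopf band and another surface. Up to equivalence, the crossing circle is the one determined by the co-core of the Hopf band, and the crossing change untwists the band.
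\end{theorem}

\begin{define}\label{def:arc}
Let $\epsilon=\pm1$. An arc $\alpha\subset S$ is an \emph{$\epsilon$-arc} if there is a simple closed curve $L$ meeting $\alpha$ exactly once such that
\begin{enumerate}
\item $\phi(\alpha)=T_L^{\epsilon}(\alpha)$ as oriented arcs, and
\item $i(L,\phi(L))=0$.
\end{enumerate}
\end{define}

The orientation chosen for $\alpha$ does not matter. If $\alpha$ is an $\epsilon$-arc, then so are $\phi^{\pm1}(\alpha)$. Since $\alpha$ meets $L$ once, condition (1) implies that $i(\alpha,\phi(\alpha))=0$.

\begin{prop}\label{prop:arc}
Suppose that $g\geq2$. Then every unknotting crossing change on $K$ is equivalent to one whose circle is determined by an $\epsilon$-arc, where $\epsilon$ depends only on the sign of the crossing change.
\end{prop}

\begin{proof}
The fiber is the only minimal genus Seifert surface of $K$. So by Theorem \ref{thm:ST}, $S$ is the plumbing of a Hopf band and a surface $S_0$. Let $L$ be the core of the band, and let $\alpha$ be a co-core disjoint from $S_0$. By \cite{Ga2}, $\phi$ is a composition of $T_L^\epsilon$ and a map $\phi_0$ supported in $S_0$, where $\epsilon$ is the handedness of the band. The sign of the crossing change determines $\epsilon$, because the change untwists the band. If $\phi=T_L^\epsilon\phi_0$, then condition (1) holds. If $\phi=\phi_0T_L^\epsilon$, it holds after we replace $\alpha$ by $\phi^{-1}(\alpha)=T_L^{-\epsilon}(\alpha)$.

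We turn to condition (2). The crossing circle is isotopic in $M$ to $L$. The band has framing $\pm1$, and the surgery that untwists it has this same coefficient. Hence the exterior $M'$ of the unknot is obtained from $M$ by surgery on $L$ along the slope defined by $S$. This surgery compresses $S$ along $L$ and produces a surface $S'\subset M'$ of genus $g-1$. The manifold $N$ obtained by cutting $M'$ along $S'$ is $S\times[0,1]$ with 2-handles attached along $L\times\{0\}$ and $L'\times\{1\}$, where $L'=\phi^{-1}(L)$.

Since $M'$ is a solid torus and $g-1\geq1$, the surface $S'$ is compressible. Thus one of its two copies in $\partial N$ compresses in $N$. The roles of $L$ and $L'$ are symmetric in what follows, so we may assume that it is the copy on top. Let $V$ be the union of $S\times[0,1]$ and the lower 2-handle. The surface $S\times\{1\}$ is compressible in $V$. If the complement of $L'$ in this surface were incompressible in $V$, then by the handle addition lemma \cite{Ja, CG} the top copy of $S'$ would be incompressible in $N$. So $L'$ is disjoint from an essential curve that bounds a disc in $V$. Such a curve is either $L$ or the boundary of a once-punctured torus containing $L$.

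It follows that either $i(L,L')=0$, or $L$ and $L'$ intersect and lie in a common once-punctured torus. Consider the second case. If $i(L,L')=1$, then $N$ is a product and $S'$ is incompressible. If $i(L,L')\geq2$, then the solid torus $M'$ contains a punctured lens space. Both are impossible, so $i(L,\phi(L))=i(L',L)=0$.
\end{proof}

\section{Counting unknotting crossings of fibered knots}\label{sec:count}

From now on $K$ is hyperbolic, so that $\phi$ is pseudo-Anosov. Give the interior of $S$ a complete hyperbolic metric with one cusp, and identify its universal cover with $\HH^2$. Curves and arcs are represented by geodesics, and every lift of $\phi$ acts on the circle $\partial\HH^2$.

Each invariant foliation of $\phi$ has the same number $n$ of prongs at the cusp, and $n\leq 4g-2$ by the Euler--Poincar\'e formula. Lift the leaves leaving the cusp and straighten them to geodesics, each oriented away from its parabolic initial point. We call these \emph{unstable rays} and \emph{stable rays}. There are $n$ orbits of each kind under the deck group, one for each prong. We use the following standard facts from Nielsen--Thurston theory; see \cite{HT, JG}.
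\begin{itemize}
\item Two rays of the same kind never cross. The rays with a given initial point are alternately stable and unstable.
\item Suppose that a lift of $\phi$ fixes a parabolic point $x$ and some other point of $\partial\HH^2$. Then $\phi$ preserves each prong at the cusp. The fixed points of the lift other than $x$ are the endpoints of the rays starting at $x$. They are attracting for the unstable rays and repelling for the stable ones.
\end{itemize}

Reversing the orientation of $S$ interchanges $1$-arcs and $(-1)$-arcs, so it is enough to study $1$-arcs. The next lemma says that a $1$-arc is homotopic to an unstable segment followed by a stable one. In the language of dynamics, it corresponds to a homoclinic point of the cusp.

\begin{lemma}\label{lem:rays}
Let $\alpha$ be a $1$-arc. Then $\phi$ preserves each prong at the cusp. Moreover, $\alpha$ can be oriented so that a lift $\tilde\alpha$, running from $x$ to $x'$, has the following properties.
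\begin{enumerate}
\item There are an unstable ray $\rho$ starting at $x$ and a stable ray $\omega$ starting at $x'$, such that $\omega$ crosses $\rho$ from left to right.
\item If $\Phi$ is the lift of $\phi$ that preserves $\rho$, then the points $\Phi^j(x')$ converge to the endpoint $\xi$ of $\rho$ as $j\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be as in Definition \ref{def:arc} and put $L_1=\phi(L)$. The curves $L$ and $L_1$ are disjoint, and they are distinct because $\phi$ is pseudo-Anosov. As $T_L$ fixes $L_1$, we have
$$i(\alpha,L_1)=i(T_L(\alpha),L_1)=i(\phi(\alpha),\phi(L))=1.$$
So $\tilde\alpha$ crosses exactly one lift $\tilde L$ of $L$ and exactly one lift $\tilde L_1$ of $L_1$. Orient $\alpha$ so that $\tilde\alpha$ meets $\tilde L$ first.

Draw $\tilde L$ horizontally, with $x$ below it and $x'$ above it. Its endpoints divide $\partial\HH^2$ into two closed intervals $H\ni x$ and $H'\ni x'$. Let $\ell$ be the generator of the stabilizer of $\tilde L$ that translates to the right. The arc $T_L(\alpha)$ has a lift running from $x$ to $\ell x'$. Hence there is a lift $\Phi$ of $\phi$ with
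$$\Phi(x)=x,\qquad \Phi(x')=\ell x'.$$
The geodesic $\Phi(\tilde\alpha)$ crosses just one lift of $L_1$, namely $\Phi(\tilde L)$. It also crosses $\ell\tilde L_1$, which separates $\ell x'$ from $\tilde L$ and $x$. Therefore $\Phi(\tilde L)=\ell\tilde L_1$, and $\Phi(H')\subset H'$.

Since $\Phi$ preserves the order on $H'$ and moves $x'$ to the right, the points $\Phi^j(x')$ converge monotonically to a fixed point $\xi\in H'$ lying to the right of $x'$. This fixed point is not repelling. So it is the endpoint of an unstable ray $\rho$ starting at $x$, and $\phi$ preserves each prong. This proves (2).

Now consider the lift $\Phi'=\ell^{-1}\Phi$. It fixes $x'$, takes $x$ to $\ell^{-1}x$, and takes $\tilde L$ to $\tilde L_1$. Thus $(\Phi')^{-1}$ maps $H$ into itself and moves $x$ to the right. The points $(\Phi')^{-j}(x)$ converge to a fixed point $\xi'\in H$ lying to the right of $x$. It is the endpoint of a stable ray $\omega$ starting at $x'$. The points $x,\xi',\xi,x'$ occur in this counterclockwise order, which proves (1).
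\end{proof}

We call the prongs represented by $\rho$ and $\omega$ the \emph{prongs of $\alpha$}.

\begin{lemma}\label{lem:unique}
If two $1$-arcs $\alpha$ and $\beta$ have the same prongs, then $\beta=\phi^j(\alpha)$ for some $j\in\ZZ$.
\end{lemma}

\begin{proof}
Choose lifts $\tilde\alpha$, from $x$ to $x'$, and $\tilde\beta$, from $x$ to $y$, which have the same unstable ray $\rho$ in Lemma \ref{lem:rays}. Let $\omega$ and $\omega'$ be their stable rays, which start at $x'$ and at $y$. Order the arc of $\partial\HH^2$ on the left of $\rho$ from $x$ towards $\xi$. Both $x'$ and $y$ lie on this arc, and both are attracted to $\xi$ by $\Phi$. After replacing $\tilde\alpha$ and $\omega$ by their images under a power of $\Phi$, we may therefore assume that
$$x'\leq y<\Phi(x').$$
If $y=x'$, then $\alpha=\beta$. So suppose that $x'<y$.

Let $h$ be the deck transformation with $h\omega=\omega'$. Then $hx'=y$, so $h\neq1$. The ray $\omega'$ crosses both $\rho$ and $h\rho$. We claim that $hx\neq x$. Otherwise $h$ is parabolic, and $\rho$ and $h\rho$ are distinct unstable rays starting at $x$. Between them lies a stable ray starting at $x$, and $\omega'$ would cross it. This proves the claim. In particular, $\rho$ and $h\rho$ are disjoint. There are two cases.

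Suppose that $\omega'$ meets $\rho$ before $h\rho$. Since $\omega'$ crosses $\rho$ from left to right, $h\rho$ lies on the right of $\rho$. Then $hx$ lies on the right of the geodesic $\Phi(\tilde\alpha)$, which runs from $x$ to $\Phi(x')$. The point $y$ lies on its left, because $y<\Phi(x')$. So $h\tilde\alpha$, which runs from $hx$ to $y$, crosses $\Phi(\tilde\alpha)$. This contradicts $i(\alpha,\phi(\alpha))=0$.

Suppose instead that $\omega'$ meets $h\rho$ before $\rho$. Applying $h^{-1}$, we see that $\omega$ meets $\rho$ before $h^{-1}\rho$. So $h^{-1}x$ lies on the right of $\rho$, and hence on the right of $\tilde\beta$. The point $x'$ lies on the left of $\tilde\beta$, because $x'<y$. So $h^{-1}\tilde\beta$, which runs from $h^{-1}x$ to $x'$, crosses $\tilde\beta$. This contradicts the fact that $\beta$ is embedded.
\end{proof}

To bound $n$ we use a theorem of Ni \cite{Ni2}; see also Ghiggini and Spano \cite{GS}. It states that the monodromy of a fibered knot $K$ is freely isotopic to a diffeomorphism with at most $d(K)-1$ fixed points.

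\begin{lemma}\label{lem:oneprong}
If $d(K)\leq2$ and $S$ contains an $\epsilon$-arc, then $n=1$. Consequently all $\epsilon$-arcs lie in a single orbit of $\phi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rays}, $\phi$ preserves each prong at the cusp. For the pseudo-Anosov representative on the compact surface $S$, the fixed points on $\partial S$ then form a Nielsen class of index $-n$. Each interior fixed point is a further Nielsen class, of non-zero index \cite{JG}. By Ni's theorem there is at most one class of non-zero index, so there are no interior fixed points. The Lefschetz formula now gives
$$1-\operatorname{tr}\bigl(\phi_*\colon H_1(S)\to H_1(S)\bigr)=-n.$$
Up to sign, the trace is the coefficient of $t^{g-1}$ in the symmetrized Alexander polynomial. This is the Euler characteristic of $\HFK(K,g-1)$, so its absolute value is at most $2$. Hence $n=1$. The last assertion follows from Lemma \ref{lem:unique}.
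\end{proof}

\begin{theorem}\label{thm:count}
Let $K$ be a hyperbolic fibered knot of genus $g\geq 2$. Up to equivalence, $K$ has at most $(4g-2)^2$ unknotting crossing changes of each sign. If $d(K)\leq 2$, it has at most one of each sign.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:arc}, the unknotting crossing changes of a given sign come from $\epsilon$-arcs, for a fixed $\epsilon$. Arcs in the same orbit of $\phi$ give equivalent crossing changes. By Lemma \ref{lem:unique} there are at most $n^2\leq(4g-2)^2$ orbits, and by Lemma \ref{lem:oneprong} there is at most one if $d(K)\leq 2$.
\end{proof}

\section{Further obstructions: symmetries of double covers}\label{sec:covers}

We now convert uniqueness into symmetry. A \emph{crossing arc} is an arc in a crossing disc that joins its two points of intersection with $K$. A \emph{strong inversion} of $K$ is an orientation-preserving involution of $S^3$ that preserves $K$ and reverses its orientation.

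\begin{lemma}\label{lem:invariant}
Let $K$ be a hyperbolic fibered knot of genus $g\geq2$ with $d(K)\leq2$, and let $\iota$ be a strong inversion of $K$. If $K$ has unknotting number one, then some unknotting crossing change has an $\iota$-invariant crossing arc.
\end{lemma}

\begin{proof}
Let $\alpha$ be an $\epsilon$-arc given by Proposition \ref{prop:arc}, with curve $L$. The involution $\iota$ preserves the orientation of $M$ and acts by $-1$ on $H_1(M)$. Its action on $\pi_1(S)$, the commutator subgroup of $\pi_1(M)$, therefore defines an orientation-reversing mapping class $\theta$ of $S$ with $\theta\phi\theta^{-1}=\phi^{-1}$. This class is well defined up to multiplication by powers of $\phi$, and $\theta^2$ is a power of $\phi$.

Applying $\theta$ to the equation $\phi(\alpha)=T_L^\epsilon(\alpha)$ gives
$$\phi^{-1}\theta(\alpha)=T_{\theta(L)}^{-\epsilon}\,\theta(\alpha).$$
So the arc $\beta=\phi^{-1}\theta(\alpha)$ meets $\theta(L)$ once and satisfies $\phi(\beta)=T_{\theta(L)}^\epsilon(\beta)$. Also, $\theta(L)$ is disjoint from $\theta\phi(L)=\phi^{-1}\theta(L)$. Hence $\beta$ is an $\epsilon$-arc. By Lemma \ref{lem:oneprong} it lies in the orbit of $\alpha$. After multiplying $\theta$ by a power of $\phi$, we may assume that $\theta(\alpha)=\alpha$. Then $\theta^2$ is a power of $\phi$ that fixes an arc, so it is trivial.

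Take $\phi$ to be the pseudo-Anosov representative. Represent $\theta$ by the homeomorphism that interchanges the two invariant foliations and conjugates $\phi$ to $\phi^{-1}$. Its square preserves both measured foliations and is isotopic to the identity, so it is the identity. The formula $(y,t)\mapsto(\theta(y),-t)$ now defines an involution $\iota'$ of $M$ that is homotopic to $\iota$. It preserves $S\times\{0\}$. It also preserves the geodesic representative of $\alpha$ in a $\theta$-invariant hyperbolic metric on this fiber.

By the orbifold theorem \cite{BLP} and Mostow rigidity, each of $\iota$ and $\iota'$ is conjugate to an isometry by a homeomorphism isotopic to the identity. Homotopic isometries are equal. So $\iota'$ is conjugate to $\iota$ by a homeomorphism isotopic to the identity, and this carries $\alpha$ to the required arc.
\end{proof}

The preimage of a crossing arc in $Y_K$ is a knot. If the crossing change is unknotting, then by the Montesinos trick a surgery on this knot, at distance two from its meridian, yields $S^3$. In other words, $Y_K$ is half-integer surgery on the dual knot in $S^3$.

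We will also need the following result of Miyazaki and Motegi \cite[Theorem 1.2]{MM}. Let $J$ be a knot in a solid torus that is not contained in a ball. If a non-integral surgery on $J$ yields a Seifert fibered space, then $J$ is a core, a $0$-bridge braid, or a cable of a $0$-bridge braid.

\begin{theorem}\label{thm:montesinos}
Let $K$ be a Montesinos knot with three rational tangles, one of which has even denominator. Suppose that $K$ is hyperbolic and fibered of genus at least two, and that $d(K)\leq 2$. If $K$ has unknotting number one, then $Y_K$ is half-integer surgery on a torus knot or on a cable of a torus knot.
\end{theorem}

\begin{proof}
The manifold $Y_K$ is Seifert fibered over $S^2$ with three exceptional fibers, whose orders are the three denominators \cite[Chapter 12]{BZ}. Since $K$ is a knot, exactly one of the orders is even. Let $f$ be the fiber of even order, and let $a,b\geq 3$ be the other two orders.

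The fibers are the orbits of a circle action. Let $\tilde\iota$ be the element of order two in the circle; its fixed set is $f$. The covering involution conjugates the circle action to its inverse, so it commutes with $\tilde\iota$. It also has two fixed points on $f$. Hence $\tilde\iota$ descends to an orientation-preserving involution $\iota$ of $S^3$ that preserves $K$ and has a fixed point on $K$. By Waldhausen \cite{Wa}, the fixed set of an orientation-preserving involution of $S^3$ is empty or an unknotted circle, and in the latter case the quotient is $S^3$. Thus $\iota$ does not fix $K$ pointwise, and it is a strong inversion.

By Lemma \ref{lem:invariant}, there is an unknotting crossing change whose crossing arc lifts to an $\tilde\iota$-invariant knot $J^*\subset Y_K$. Let $J\subset S^3$ be the dual knot, and let $X$ be the common exterior. The involution $\tilde\iota$ acts on $H_1(\partial X)$ by $\pm1$. So its restriction to $X$ extends to an involution of $S^3$ that preserves $J$. There are three possibilities for the action of $\tilde\iota$ on $J^*$.

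\emph{Case 1: $J^*$ is fixed pointwise.} Then $J^*=f$, so $X$ is Seifert fibered and $J$ is a torus knot.

\emph{Case 2: $J^*$ is reflected.} Then the extension is a strong inversion of $J$. The quotients of $S^3$ and of $Y_K$ are both 3-spheres, and the two branch sets differ by a rational tangle replacement of distance two, that is, by a crossing change. The first branch set is the unknot, and the second is the image of $f$. The induced Seifert fibration of $Y_K/\tilde\iota\cong S^3$ has two exceptional fibers of orders $a$ and $b$, neither of which is the image of $f$. So this image is a regular fiber, namely an $(a,b)$ torus knot. Its unknotting number is $(a-1)(b-1)/2>1$ by \cite{KrM}. This case therefore does not occur.

\emph{Case 3: $J^*$ is rotated freely.} Then $f$ lies in $X$ and is the fixed set of the involution of $S^3$. So $f$ is unknotted in $S^3$, and its exterior is a solid torus $V$ containing $J$. Half-integer surgery on $J$ turns $V$ into the exterior of $f$ in $Y_K$. This is Seifert fibered over a disc with two exceptional fibers. Its boundary is incompressible, so $J$ does not lie in a ball in $V$. By the theorem of Miyazaki and Motegi, $J$ is trivial, a torus knot, or a cable of a torus knot. It is not trivial, because $Y_K$ is not a lens space.
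\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Pretzel knots}
The pretzel knot $P(p,q,r)$ is the Montesinos knot with rational tangles $1/p$, $1/q$ and $1/r$. Permuting the parameters does not change the unoriented knot, and at most one of them is even.

\begin{lemma}\label{lem:pretzel}
Let $K=P(p,q,2m)$, where $p$ and $q$ are odd, $\abs p,\abs q\geq3$ and $m\neq0$. If $K$ has unknotting number one, then $pq<0$ and $\abs{p+q}\leq4$. Moreover, $K$ is hyperbolic and fibered of genus at least two, and $d(K)=2$.
\end{lemma}

\begin{proof}
Write $K_j=P(p,q,2j)$ for $j\in\ZZ$. In each odd column the two strands are oriented in the same direction, and in the even column they are oriented oppositely. So $K_j$ and $K_{j+1}$ differ by a crossing change whose oriented resolution is the torus link $T(2,p+q)$, oriented as a closed 2-braid.

When $p+q\neq0$, the signature of this link has absolute value $\abs{p+q}-1$. An oriented resolution changes the signature by at most one, and $\abs{\sigma(K)}\leq2$ because $K$ has unknotting number one. Hence $\abs{p+q}\leq4$, which forces $pq<0$.

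Up to mirror image, $K_0=T(2,p)\,\#\,T(2,q)$. Its genus is $g=(\abs p+\abs q-2)/2\geq2$. By the K\"unneth formula, $\HFK(K_0,s)$ has dimension $0$ for $s>g$, dimension $1$ for $s=g$, and dimension $2$ for $s=g-1$. The knot Floer homology of $T(2,p+q)$ vanishes in Alexander gradings $s>\abs{p+q}/2$, and
$$(g-1)-\abs{p+q}/2=\min(\abs p,\abs q)-2>0.$$
The skein exact sequence \cite{OS1} therefore shows that the dimension of $\HFK(K_j,s)$ is independent of $j$ for $s\geq g-1$. By \cite{OS2, Ni1}, $K$ is fibered of genus $g$, and $d(K)=2$.

A Montesinos knot is either hyperbolic or a torus knot \cite{Oe}. Non-trivial torus knots have $d=1$, so $K$ is hyperbolic.
\end{proof}

\begin{theorem}\label{thm:pretzel}
A pretzel knot $P(p,q,r)$ with $\abs p,\abs q,\abs r\geq 2$ has unknotting number one if and only if $\{p,q,r\}$ is $\{3,-3,2\}$ or $\{3,-3,-2\}$.
\end{theorem}

\begin{proof}
The knot $P(3,-3,2)$ has determinant $9$. Changing a crossing in its second column gives $P(3,-1,2)$, a 2-bridge knot of determinant one, which is trivial. So $P(3,-3,2)$ and its mirror image have unknotting number one.

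Conversely, suppose that $K=P(p,q,r)$ has unknotting number one. The manifold $Y_K$ is Seifert fibered over $S^2$ with three exceptional fibers and has finite first homology. So it is irreducible, contains no incompressible torus, and is not a lens space. If $p,q,r$ are all odd, then $K$ has genus one, and it is a doubled knot by \cite[Corollary 3.2]{ST}. A doubled knot is a 2-bridge knot or a satellite knot, and $K$ is neither. So exactly one parameter is even.

By Lemma \ref{lem:pretzel} and Theorem \ref{thm:montesinos}, $Y_K$ is half-integer surgery on a torus knot or on a cable of one. Half-integer surgery on a cable with winding number $w$ either contains an incompressible torus, or equals surgery on the companion along a slope with denominator $2w^2$ \cite{Go}. In all cases, then, $Y_K$ is obtained by filling the exterior of a non-trivial torus knot along a slope at distance $2w^2$ from the meridian, for some $w\geq1$.

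The Seifert fibration of the torus knot exterior extends over the filling, since $Y_K$ is irreducible. The Seifert fibration of $Y_K$ is unique, because two of its exceptional fibers have order at least $3$. So the core of the filling is one of the three exceptional fibers. Rename the parameters $x,y,z$ so that this fiber corresponds to the tangle $1/z$.

The Dehn fillings of its exterior correspond to the rational tangles that can replace $1/z$. The filling that gives $S^3$ has only two exceptional fibers and trivial homology. So it corresponds to an integer tangle $e$ with $\abs{x+y+exy}=1$. Its distance from the filling $1/z$ is $\abs{1-ez}$. Thus
$$\abs{x+y+exy}=1,\qquad \abs{1-ez}=2w^2.$$
The second equation shows that $e\neq0$ and that $z$ is odd. We may take $y$ to be the even parameter. The first equation then gives $(\abs x-1)(\abs y-1)\leq2$, so $\abs x=3$ and $\abs y=2$. Its only solutions with $e\neq0$ are $(x,y,e)=\pm(3,2,-1)$.

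After taking a mirror image, we may assume that the sign is $+$, so that $\abs{1+z}=2w^2$. By Lemma \ref{lem:pretzel}, $z<0$ and $\abs{3+z}\leq4$. Hence $2w^2+1=\abs z\leq7$, which gives $w=1$ and $z=-3$.
\end{proof}

\subsection{Low crossing knots and remaining cases}\label{sec:remain}
Up to mirror image, $P(3,-3,2)$ is the knot $8_{20}$, and $P(5,-3,2)$ and $P(-5,3,2)$ are $10_{125}$ and $10_{126}$. Ozsv\'ath and Szab\'o \cite{OS3} used correction terms to show that the last two do not have unknotting number one. Theorem \ref{thm:pretzel} gives a different proof.

Our argument does not settle Torisu's conjecture for all Montesinos knots. Proposition \ref{prop:arc} requires the knot to be fibered. When the monodromy has more than one prong at the cusp, a strong inversion might interchange two distinct unknotting arcs, and the proof of Lemma \ref{lem:invariant} does not exclude this.

\end{document}
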